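\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{ON THE BOREL CLASSIFICATION OF ZERO CYCLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}\textbf{Abstract:} Let $X$ be a smooth complex projective variety. We study whether zero cycles on $X$ can be classified, up to rational equivalence, by Borel measurable invariants. For every $X$ we prove that a Borel homomorphism from $CH_0(X)$ to a separable Banach space modulo a countable subgroup kills the Albanese kernel. If $X$ has Albanese dimension at least two, or is a product of two varieties with nonzero holomorphic forms, we prove that $CH_0(X)$ admits no Borel injection into a treeable quotient, or into the set of isomorphism classes of mixed Hodge structures of bounded rank.\\
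When $X$ is a K3 surface, we show that every Borel invariant with values in a hyperfinite quotient is constant almost everywhere in each degree.
\end{small}
\vspace{12pt}

\section{Introduction}
In \cite{Mum}, Mumford showed that the group $CH_0(X)$ of a complex surface with a nonzero $2$-form cannot be parametrized by an algebraic variety. The Abel--Jacobi theorem for curves therefore has no algebraic analogue for such a surface. This leaves room for transcendental invariants. Green \cite{Gr} proposed one, and Voisin \cite{V1} proved that it is not injective in general.

Mumford's argument does not exclude invariants that are discontinuous, or that take values in a non-Hausdorff space. One might still hope to classify zero cycles by integrals modulo a dense countable group of periods, or by attaching to each cycle a rational mixed Hodge structure of some fixed rank. Cardinality is no obstruction, so the question needs a regularity condition. We impose only Borel measurability, as is customary in the theory of classification problems \cite{Ke}.

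In this paper we answer the question for homomorphisms on every variety, and for arbitrary maps on a class of varieties that includes all abelian varieties. We do not know of an earlier formulation of the question in these terms. For arbitrary maps on an arbitrary variety it remains open (remark \ref{open}).

\subsection{Main Results:}
We write $T(X)$ for the Albanese kernel. A \emph{Borel invariant} is a map $CH_0(X)\to M/F$ induced by a Borel map on cycles, where $F$ is a Borel equivalence relation on a standard Borel space $M$. It is \emph{complete} if it is injective. The precise definitions are in section 2. We begin by locating the problem between two bounds.

\begin{prop}\label{bounds} Let $X$ be a smooth complex projective variety.
\begin{enumerate}
\item There is a complete Borel invariant $CH_0(X)\to M/F$ such that all classes of $F$ are countable.
\item One can take $F$ to be equality if and only if $T(X)=0$.
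\end{enumerate}
\end{prop}

Part (2) is an easy consequence of Roitman's theorem. The next result says that integrals modulo countably many periods see nothing beyond the Albanese map.

\begin{thm}\label{additive} Let $X$ be a smooth complex projective variety, $V$ a separable real Banach space and $\Lambda\subset V$ a countable subgroup. Every Borel homomorphism $CH_0(X)\to V/\Lambda$ vanishes on $T(X)$.
\end{thm}

To treat invariants that are not additive, we say that $X$ \emph{carries a symbol} if there are abelian varieties $A,A'$ and a correspondence $\Gamma$ from $A\times A'$ to $X$ such that the map
$$s:A\times A'\longrightarrow CH_0(X),\qquad s(a,b)=\Gamma_*[(a,b)],$$
is biadditive and not identically zero.

\begin{thm}\label{main} Assume that $X$ carries a symbol. Then there is no complete Borel invariant $CH_0(X)\to M/F$ in either of the following cases:
\begin{enumerate}
\item $F$ is treeable, for example hyperfinite;
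\item $M/F$ is an arithmetic quotient of bounded dimension, for example the set of isomorphism classes of rational mixed Hodge structures of rank at most $N$.
\end{enumerate}
\end{thm}

In (2) the whole mixed Hodge structure, including its weights and graded pieces, may depend on the cycle.

\subsection{Corollaries} In section 4 we construct symbols, both directly and by polarizing along the Pontryagin filtration of an abelian variety.

\begin{cor}\label{cases} The conclusion of theorem \ref{main} holds in each of the following cases:
\begin{enumerate}
\item $X$ has Albanese dimension at least two;
\item $X=X_1\times X_2$, and each factor has a nonzero holomorphic form of positive degree;
\item $X$ is dominated by a product of curves and has a nonzero holomorphic form of degree at least two;
\item $X$ is a K3 surface whose Kuga--Satake correspondence is algebraic.
\end{enumerate}
\end{cor}

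According to the preprint \cite{KS}, the hypothesis of (4) holds for every projective K3 surface. None of our proofs uses that preprint.

\subsection{The K3 Case} For K3 surfaces we give a separate argument, which shows that the obstruction already appears for single points.

\begin{thm}\label{K3} Let $X$ be a complex projective K3 surface and $F$ a hyperfinite equivalence relation on $M$. Let $\varphi:X(\C)\to M$ be a Borel map that sends rationally equivalent points to $F$-equivalent points. Then $\varphi$ sends a set of full Lebesgue measure into a single $F$-class.
\end{thm}

The closest earlier work that we know concerns continuous invariants. Hu \cite{Hu} and the preprint \cite{Haus} study the closure of rational equivalence in the Chow topology and the resulting Hausdorff quotient. Maclean \cite{Macl} used families of elliptic curves to prove that the class of a general point on a general K3 surface is dense.

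Our use of $\SL_n(\Z)$ and of cocycle superrigidity follows the method of Adams--Kechris \cite{AK} and Thomas \cite{Th}. In the K3 case, non-torsion multisections play the same role as in Bogomolov--Tschinkel \cite{BT}, and translations along two families of elliptic curves were studied by Cantat \cite{Ca}. The argument with invariant measures on frequency directions is a version of the one for $\SL_2(\Z)\ltimes\Z^2$ in \cite{Bu}.

\subsection{Notation} Varieties are defined over $\C$ and are identified with their sets of complex points. A correspondence from $Y$ to $X$ is an element $\Gamma\in CH^{\dim X}(Y\times X)$. It induces maps $\Gamma_*$ on zero cycles and $\Gamma^*$ on holomorphic forms. On a manifold, ``almost every'' refers to the Lebesgue measure class.

\section{Review of Definitions}
\subsection{Zero cycles:} We will use the following facts, where $X$ and $Y$ are smooth projective and $\Gamma$ is a correspondence from $Y$ to $X$.
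\begin{enumerate}
\item[(Z1)] The set $\{y\in Y:\Gamma_*[y]=0\}$ is a countable union of closed subvarieties \cite[Lemma 3.2]{V3}.
\item[(Z2)] If this set is all of $Y$, then $\Gamma^*$ kills all holomorphic forms of positive degree (\cite{Mum}, \cite[Chapter 10]{V2}).
\item[(Z3)] The group $T(X)$ is torsion free \cite{Ro}.
\item[(Z4)] If $A$ is an abelian variety of dimension $g$ and $I\subset CH_0(A)$ is the ideal of degree zero cycles for the Pontryagin product, then $I^{*(g+1)}=0$ \cite{Bl}.
\end{enumerate}

\subsection{Borel invariants:} We parametrize cycles by $P=\coprod_{m,n\geq0}X^m\times X^n$, with class map
$$c:P\to CH_0(X),\qquad c(x,y)=\sum_i[x_i]-\sum_j[y_j].$$
By (Z1), the relation $E=\{(p,q):c(p)=c(q)\}$ is a countable union of closed subvarieties of components of $P\times P$.

\begin{defn} Let $F$ be a Borel equivalence relation on a standard Borel space $M$. A map $\phi:CH_0(X)\to M/F$ is \emph{Borel} if $\phi\circ c$ lifts to a Borel map $P\to M$.
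\end{defn}

A Borel equivalence relation with countable classes is \emph{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. It is \emph{treeable} if its classes are the components of an acyclic Borel graph. Hyperfinite relations are treeable \cite{Ke}. The orbit relation of a Borel action of a countable abelian group is hyperfinite \cite{GJ}, and this applies to the quotients $V/\Lambda$ of theorem \ref{additive}.

\begin{defn} An \emph{arithmetic quotient of dimension at most $d$} is a countable disjoint union of orbit spaces $M_i/\Delta_i$. Here $G_i$ is a linear algebraic group over $\Q$ with $\dim G_i\leq d$, the group $(G_i)_\C$ acts algebraically on the variety $M_i$, and $\Delta_i$ is a subgroup of $G_i(\Q)$.
\end{defn}

A mixed Hodge structure on $\Q^k$ of a given numerical type is a point of a product of two flag varieties, and isomorphism is the orbit relation of $\GL_k(\Q)$. Thus mixed Hodge structures of rank at most $N$ form a subset of an arithmetic quotient of dimension at most $N^2$.

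\begin{lem}\label{lift} If $\Gamma$ is a correspondence from $Y$ to $X$, the map $y\mapsto\Gamma_*[y]$ lifts to a Borel map $Y\to P$.
\end{lem}
\begin{proof} By (Z1), the set $\{(y,p):\Gamma_*[y]=c(p)\}$ is a union of compact sets $K_1,K_2,\dots$, whose images cover $Y$. Each $K_j$ has a Borel section over its compact image. At a point $y$ we use the first $j$ for which this image contains $y$.
\end{proof}

\subsection{Rigidity theorems:} Let $n\geq3$, and let $\SL_n(\Z)$ act on a standard Borel space $\Omega$ with an ergodic invariant probability measure.
\begin{enumerate}
\item[(R1)] If $F$ is treeable and a Borel map $\Omega\to M$ sends orbits into $F$-classes, then it sends a conull set into one $F$-class. This holds for any countable group with property (T) (\cite[Theorem 10.5]{HK}, following \cite{AS}).
\item[(R2)] If $G$ is a linear algebraic group over $\Q$ with $\dim G<n^2-1$, and $Q$ is a subgroup of $G(\Q)$, then every Borel cocycle $\SL_n(\Z)\times\Omega\to Q$ is cohomologous to one with values in a finite subgroup of $Q$. This is the form of Zimmer's superrigidity theorem given in \cite[\S2]{Th}.
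\end{enumerate}

\section{Invariants of an Arbitrary Variety}
In this section we prove proposition \ref{bounds} and theorem \ref{additive}. We first realize a given cycle as a section of a family of abelian varieties.

\begin{lem}\label{family} Let $z\in T(X)$ be nonzero. There are an abelian scheme $\mathcal B\to U$ over a smooth connected variety, a section $\zeta$, and homomorphisms $j_t:\mathcal B_t\to T(X)$ induced by correspondences, such that $j_t(\zeta(t))=z$ for all $t\in U$. Moreover, the monodromy representation on $H_1(\mathcal B_t,\R)$ is irreducible and has no nonzero invariant vector.
\end{lem}
\begin{proof} Write $z=\sum n_i[x_i]$ with distinct points $x_i$. Since $z\neq0$, we have $\dim X\geq2$. Choose a smooth complete intersection surface through the $x_i$, and let $S$ be its blow-up at these points, with exceptional curves $E_i$. The Lefschetz theorem gives $\Alb S=\Alb X$. For a sufficiently ample divisor $h$ on $X$, the divisor $h-\sum E_i$ is very ample on $S$. Let $C_t$, $t\in U$, be the smooth members of its linear system. Each $C_t$ meets each $E_i$ in one point.

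Put $\mathcal B_t=\ker(\Pic^0(C_t)\to\Alb S)$. This kernel is connected, because $H_1(C_t,\Z)\to H_1(S,\Z)$ is onto. We take $\zeta(t)=\sum n_i[C_t\cap E_i]$ and let $j_t$ be the push-forward to $X$.

The space $H_1(\mathcal B_t,\R)$ is spanned by the vanishing cycles, these are conjugate up to sign under monodromy, and the intersection form on this space is nondegenerate \cite[Chapters 2, 3]{V2}. So a nonzero vector pairs nontrivially with some vanishing cycle $\delta$. By the Picard--Lefschetz formula the vector is not invariant, and any invariant subspace containing it contains $\delta$, hence all the vanishing cycles.
\end{proof}

\begin{proof}[Proof of proposition \ref{bounds}]
\underline{Step 1:} Choose a countable algebraically closed field $k\subset\C$ over which $X$ and the countably many subvarieties making up $E$ are defined. For $p\in P$ let $d(p)$ be the transcendence degree of $k(p)$ over $k$. Let $M\subset P$ be the set of points at which $d$ is minimal in their $E$-class. The sets $\{d\leq e\}$ and their $E$-saturations are $\sigma$-compact, so $M$ is Borel.

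We claim that if $q\in M$ is equivalent to $p$, then $q$ is algebraic over $k(p)$. Let $W$ be the Zariski closure of $q$ over $\overline{k(p)}$, and $Z\supset W$ its closure over $k$. The pair $(p,q)$ lies on a $k$-subvariety contained in $E$, so every point of $W$ is equivalent to $p$. If $\dim W>0$, then the projective variety $W$ meets a proper hyperplane section of $Z$ defined over $k$. A point $q'$ of this intersection has $d(q')<d(q)$, a contradiction.

Thus $M$ meets each class in a nonempty countable set. The Lusin--Novikov theorem gives a Borel map $P\to M$ whose graph lies in $E$. This proves (1), with $F=E|_M$.

\underline{Step 2:} If $T(X)=0$, the degree and the Albanese map form a complete invariant. Conversely, suppose that $\phi:CH_0(X)\to M$ is a Borel injection and that $0\neq z\in T(X)$. Take $j_t$ as in lemma \ref{family}. By lemma \ref{lift} and (Z3), the map $\phi\circ j_t$ is Borel and invariant under translation by torsion points. These points are dense, so the map is constant almost everywhere. Then a coset of $\ker j_t$ is conull in $\mathcal B_t$. Every element of a compact abelian group is a difference of two elements of a given conull set, so $j_t=0$. This contradicts $z\neq0$.
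\end{proof}

The next lemma is known; see \cite{KR} for the case $W=\R$.

\begin{lem}\label{linear} Let $W$ be a finite dimensional real vector space and $\Lambda\subset\R$ a countable subgroup. A homomorphism $W\to\R/\Lambda$ that has a Borel lift $u:W\to\R$ also has a linear lift.
\end{lem}
\begin{proof} The set $G=\{(w,r):r-u(w)\in\Lambda\}$ is a Borel subgroup of $W\times\R$. Integrating counting measure on the fibers over $W$ gives an invariant $\sigma$-finite measure on $G$. By \cite[Theorem 7.1]{Mack}, the Borel structure of $G$ comes from a second countable locally compact group topology. Both projections are Borel homomorphisms, hence continuous.

The projection $G\to W$ is surjective, hence open. Its kernel is closed and countable, hence discrete. So it is a covering, and the identity component of $G$ maps isomorphically to $W$. The second projection now gives a continuous additive lift, which is linear.
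\end{proof}

\textbf{Betti coordinates:} Let $\zeta$ be a section of an abelian scheme over a connected base, with local system of lattices $H$. Over a small ball, the family is real analytically a product with fiber $H_\R/H$, and $\zeta$ lifts to a real analytic map $\beta$ with values in $H_\R$. The form $d\beta$ is globally defined. We will twice use the following observation:
\begin{equation}\label{betti}
\text{if $d\beta=0$ and $H_\R$ has no nonzero invariant vector, then $\zeta$ is torsion.}
\end{equation}
Indeed, $\zeta$ then defines a point of $H_\R/H$ fixed by monodromy. The fixed points form a closed subgroup with zero Lie algebra, which is finite.

\begin{proof}[Proof of theorem \ref{additive}]
Let $\chi$ be the homomorphism, and suppose that $\chi(z)=v+\Lambda$ with $z\in T(X)$ and $v\notin\Lambda$. By Baire's theorem in the dual of $V$, some continuous functional is nonzero on every vector $v-\lambda$ with $\lambda\in\Lambda$. Composing with it, we may assume $V=\R$.

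Apply lemma \ref{family} to $z$, and let $\beta:U_0\to H_\R$ be the Betti coordinates of $\zeta$ over a ball $U_0\subset U$. By lemmas \ref{lift} and \ref{linear}, for each $t\in U_0$ the homomorphism $\chi\circ j_t$ is induced by a linear form $\ell_t$ on $H_\R$. This form satisfies
$$\ell_t(H)\subset\Lambda,\qquad \ell_t(\beta(t))\in v+\Lambda.$$
There are only countably many linear forms $\ell$ with $\ell(H)\subset\Lambda$. Hence $U_0$ is covered by the countably many real analytic sets $\{t:\ell(\beta(t))=v+\lambda\}$. One of them has an interior point, and so equals $U_0$. For this $\ell$ we have $\ell\circ d\beta=0$, and $\ell\neq0$ because $v\notin\Lambda$.

By analytic continuation, the forms that annihilate $d\beta$ near a point make up a local subsystem of the dual of $H_\R$. It is nonzero, so irreducibility gives $d\beta=0$. By (\ref{betti}), the section $\zeta$ is torsion. Then $z$ is torsion, and $z=0$ by (Z3). This contradicts $v\notin\Lambda$.
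\end{proof}

\section{Varieties with a Symbol}
\subsection{The proof of the main theorem}
Let $s:A\times A'\to CH_0(X)$ be a symbol. For $n\geq3$, give $\Omega=A^n\times A'^n$ its Haar measure, and let $\SL_n(\Z)$ act by $\gamma(a,b)=(\gamma a,{}^t\gamma^{-1}b)$. Define
$$s_n:\Omega\longrightarrow CH_0(X),\qquad s_n(a,b)=\sum_{i=1}^n s(a_i,b_i).$$
By lemma \ref{lift}, this map has a Borel lift to $P$.

\begin{prop}\label{sn} The action on $\Omega$ is ergodic, the map $s_n$ is invariant, and no fiber of $s_n$ is conull.
\end{prop}
\begin{proof} The character group of $\Omega$ is a sum of copies of $\Z^n$ and of its dual. Every nontrivial character therefore has an infinite orbit, and Fourier expansion gives ergodicity. Biadditivity gives
$$s_n(\gamma(a,b))=\sum_{i,j,l}\gamma_{ij}(\gamma^{-1})_{li}\,s(a_j,b_l)=s_n(a,b).$$
Suppose that a fiber is conull. By Fubini's theorem, for almost every $b$ the homomorphism $s_n(-,b)$ is constant almost everywhere, and hence zero. The elements $b$ with $s_n(-,b)=0$ form a subgroup containing a conull set, so they form all of $A'^n$. This contradicts $s\neq0$.
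\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $\phi:CH_0(X)\to M/F$ be a Borel invariant. The map $\phi\circ s_n$ lifts to a Borel map $\varphi:\Omega\to M$, which sends orbits into $F$-classes. We will show that, for a suitable $n$, it sends a conull set into a single class. By proposition \ref{sn}, the invariant $\phi$ is then not injective.

In case (1) this follows from (R1), with $n=3$. In case (2), let $d$ bound the dimension and choose $n\geq3$ with $n^2-1>d$. By ergodicity we may assume that $M/F=M/\Delta$, for a single group $\Delta\subset G(\Q)$.

\underline{Step 1:} We reduce to a free action. For $m\in M$, the Zariski closure $K_m$ of the stabilizer $\Delta_m$ is a $\Q$-subgroup of $G$ that fixes $m$. Thus $\Delta_m=\Delta\cap K_m(\Q)$, and only countably many stabilizers occur. The conjugacy class of $\Delta_{\varphi(\omega)}$ is constant on orbits, so it is constant on an invariant conull Borel set. On that set we translate $\varphi(\omega)$ by an element of $\Delta$ chosen in a Borel way, and arrange that its stabilizer is a fixed group $\Delta_0$.

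Let $K$ be the Zariski closure of $\Delta_0$, and put
$$M_0=\{m\in M:\Delta_m=\Delta_0\},\qquad Q=N_\Delta(\Delta_0)/\Delta_0.$$
The group $Q$ acts freely on the Borel set $M_0$, and its orbits are the classes of $F|_{M_0}$. Since $\Delta\cap K(\Q)=\Delta_0$, it embeds in $(N_G(K)/K)(\Q)$. The algebraic group $N_G(K)/K$ has dimension at most $d$.

\underline{Step 2:} By freeness, the equation $\varphi(\gamma\omega)=\alpha(\gamma,\omega)\varphi(\omega)$ defines a Borel cocycle $\alpha$ with values in $Q$. By (R2), after replacing $\varphi(\omega)$ by $q(\omega)\varphi(\omega)$ for a Borel map $q:\Omega\to Q$, we may assume that $\alpha$ takes values in a finite subgroup $Q_0$. The induced map from $\Omega$ to the standard Borel space $M_0/Q_0$ is invariant almost everywhere. By ergodicity it is constant almost everywhere, as required.
\end{proof}

\subsection{Constructing symbols}
We use the fact that Pontryagin products are multiadditive modulo the next power of $I$; see \cite{Bl} and \cite[Proposition 3.4]{Ga}.

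\begin{prop}\label{polar} Let $\Gamma$ be a correspondence from an abelian variety $A$ to $X$. If $\Gamma^*\eta\neq0$ for a holomorphic form $\eta$ of degree at least two, then $X$ carries a symbol.
\end{prop}
\begin{proof} Write $\langle a\rangle=[a]-[0]$, so that
\begin{equation}\label{pont}
\langle a+b\rangle-\langle a\rangle-\langle b\rangle=\langle a\rangle*\langle b\rangle.
\end{equation}
Suppose that $\Gamma_*I^{*2}=0$. Then (Z2), applied on $A\times A$, shows that $\theta=\Gamma^*\eta$ satisfies $m^*\theta=p_1^*\theta+p_2^*\theta$, where $m$ is the addition. Restriction to the diagonal gives $2^{\deg\theta}\theta=2\theta$, so $\theta=0$, a contradiction.

By (Z4) there is therefore a largest $r\geq2$ with $\Gamma_*I^{*r}\neq0$. The map
$$(a_1,\dots,a_r)\longmapsto\Gamma_*(\langle a_1\rangle*\dots*\langle a_r\rangle)$$
is nonzero, because these products generate $I^{*r}$. It is additive in each variable by (\ref{pont}) and the maximality of $r$. Fixing suitable values of $a_3,\dots,a_r$ gives a symbol on $A\times A$.
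\end{proof}

\begin{proof}[Proof of corollary \ref{cases}]
(1) Let $d=\dim X$, let $h$ be an ample class and let $A=\Pic^0(X)$. The biadditive map $s(a,b)=a\cdot b\cdot h^{d-2}$ is induced by $\Gamma=c_1(L_1)c_1(L_2)h^{d-2}$, where $L_1,L_2$ are the pullbacks to $A\times A\times X$ of the normalized Poincar\'e bundle $L$.

By hypothesis there is a basis $(\alpha_i)$ of $H^{1,0}(X)$ with $\eta=\alpha_1\wedge\alpha_2\neq0$. The class $c_1(L)$ is $\sum\theta_i\otimes\bar\alpha_i$ plus its conjugate, for a basis $(\theta_i)$ of $H^{1,0}(A)$. The coefficient of $p_1^*\theta_1\wedge p_2^*\theta_2$ in $\Gamma^*\eta$ is therefore $\pm\int_X\eta\wedge\bar\eta\wedge h^{d-2}\neq0$. By (Z2), $s\neq0$.

(2) Fix points $o_i\in X_i$ and nonzero forms $\eta_i$ of positive degree. The correspondence
$$(x_1,x_2)\longmapsto([x_1]-[o_1])\times([x_2]-[o_2])$$
fixes $p_1^*\eta_1\wedge p_2^*\eta_2$. By (Z2) it is nonzero at some point $(x_1,x_2)$. Choose smooth connected curves $C_i\subset X_i$ through $x_i$ and $o_i$. The exterior product $\Pic^0(C_1)\times\Pic^0(C_2)\to CH_0(X)$ is then a symbol.

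(3) Let $Y=\prod C_i$ dominate $X$. Choose $o_i\in C_i$, and let $\iota:Y\to A=\prod\Pic^0(C_i)$ be the product of the Abel--Jacobi maps. The product $\Gamma$ of the correspondences $a_i\mapsto a_i+[o_i]$ satisfies $\Gamma_*[\iota(y)]=[y]$. By (Z2), $\Gamma^*$ is injective on holomorphic forms of positive degree. We compose $\Gamma$ with the closure of the graph of $Y\dashrightarrow X$ and apply proposition \ref{polar}.

(4) A multiple of the Kuga--Satake cycle is a correspondence from an abelian variety to $X$ that does not kill $H^{2,0}(X)$. Proposition \ref{polar} applies.
\end{proof}

\section{The K3 Case}
Throughout this section $X$ is a projective K3 surface, with a smooth positive probability measure $\mu$.

\subsection{Translations that preserve rational equivalence}
We use four known results.
\begin{enumerate}
\item The surface $X$ contains infinitely many integral rational curves \cite{CGL}.
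\item All points on rational curves in $X$ have the same class in $CH_0(X)$ \cite{BV}.
\item The surface $X$ contains integral curves of geometric genus one with arbitrarily large self-intersection, whose normalization maps deform in non-isotrivial families \cite[Theorem A]{CG}.
\item The gonality of the modular curve $X_1(N)$ tends to infinity with $N$ \cite{Ab}.
\end{enumerate}
By an \emph{elliptic family} we mean a smooth proper non-isotrivial family $\pi:S\to B$ of genus one curves over a smooth connected curve, with a morphism $f:S\to X$ that maps each fiber birationally onto its image. The map $f$ is then dominant and generically finite.

\begin{lem}\label{shear} After a dominant base change, the Jacobian of an elliptic family has a non-torsion section $\sigma$ whose translation $t:S\to S$ satisfies $[f(t(y))]=[f(y)]$ for all $y\in S$. The Betti coordinates $\beta$ of $\sigma$ have invertible differential outside a closed null subset of $B$.
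\end{lem}
\begin{proof} \underline{Step 1:} Take distinct rational curves $R_1,R_2,\dots$ that meet an open set over which $f$ is finite \'etale. Let $D_j$ be a component of $f^{-1}(R_j)$ dominating $R_j$. Its gonality is at most $\deg f$. It is not a fiber of $\pi$, since the images of the fibers have geometric genus one.

Let $m$ be the degree of $D_1$ over $B$, and let $J\to B$ be the Jacobian. Consider the finite morphism
$$\psi:S\longrightarrow J,\qquad \psi(y)=m[y]-D_1|_{S_{\pi(y)}}.$$
Suppose that, for every $j$, it sends the generic point of $D_j$ to a torsion point, of exact order $N_j$. The curve $\psi^{-1}(J[N])$ has finitely many components, so $N_j\to\infty$. Since the family is not isotrivial, $D_j$ dominates $X_1(N_j)$. The gonality of $X_1(N_j)$ is then at most $\deg f$, contradicting (4).

So $\psi$ is non-torsion on some $D_j$. After base change to the normalization of $D_j$, it defines a non-torsion section $\sigma$. Each $\sigma(b)$ is represented by a degree zero divisor whose support maps into $R_1\cup R_j$. By (2),
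$$[f(t(y))]-[f(y)]=f_*\sigma(\pi(y))=0.$$

\underline{Step 2:} By the theorem of the fixed part, a non-isotrivial family of elliptic curves has no nonzero invariant vector in $H_1$. By (\ref{betti}), the real analytic form $d\beta$ is not identically zero, so its zero set is closed and null. Locally, write the period lattice as $\Z+\tau(b)\Z$ and the section as $\sigma=\beta_1+\tau\beta_2$. Then
$$d\beta_1+\tau\,d\beta_2=(\sigma'-\beta_2\tau')\,db.$$
The right side is complex linear, so $d\beta$ is invertible wherever it is nonzero.
\end{proof}

By (3) we may fix two families $(S_i,\pi_i,f_i,t_i)$, $i=1,2$, as in lemma \ref{shear}, whose curves have different self-intersections. Over a dense Zariski open set $U\subset X$ both maps $f_i$ are finite \'etale.

Consider the locus in the fiber product over $U$ where the two fiber directions agree. It contains no component. Otherwise two local foliations would coincide, so a curve of the first family would share a germ with a curve of the second, and the two curves would be equal. After shrinking $U$, we may therefore assume that the functions $\pi_1\circ f_1^{-1}$ and $\pi_2\circ f_2^{-1}$ are local coordinates at each point of $U$, for every choice of branches.

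\subsection{Asymptotically invariant functions}
We recall microlocal defect measures \cite{Ge}, \cite{Ta}. Let $v_n$ be a bounded sequence in $L^2_{\rm loc}$ of a manifold with a smooth positive density, converging weakly to zero. After passing to a subsequence, there is a positive Radon measure $\nu$ on the cosphere bundle such that
$$\langle Dv_n,v_n\rangle\longrightarrow\int\sigma_0(D)\,d\nu$$
for every classical pseudodifferential operator $D$ of order zero with compactly supported kernel. Here $\sigma_0$ is the principal symbol. Taking $D$ to be a multiplication operator gives (a) below, and the coordinate invariance of the principal symbol gives (b) and (c).
\begin{enumerate}
\item[(a)] If $\nu$ vanishes over an open set, then $v_n\to0$ in $L^2_{\rm loc}$ of that set.
\item[(b)] The support of $\nu$ is independent of the density and is compatible with local diffeomorphisms.
\item[(c)] If $t$ is a diffeomorphism preserving the density and $v_n\circ t-v_n\to0$ in $L^2_{\rm loc}$, then $\nu$ is invariant under the induced map of the cosphere bundle.
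\end{enumerate}

\begin{prop}\label{strong} Let $u_n:X\to[0,1]$ be Borel functions such that $u_n(x)-u_n(y)\to0$ whenever $[x]=[y]$. Then $u_n-\int u_n\,d\mu\to0$ in $L^2(\mu)$.
\end{prop}
\begin{proof} It suffices to show that every subsequence has a further subsequence that converges in norm to a constant. We may assume that $u_n$ has a weak-$*$ limit $u\in L^\infty(X)$.

Give $S_i$ the density obtained from an area form on its base and Haar probability measure on the fibers. This density is preserved by $t_i$. By lemma \ref{shear} and dominated convergence,
\begin{equation}\label{almost}
u_n\circ f_i\circ t_i-u_n\circ f_i\longrightarrow0\quad\text{in }L^2_{\rm loc}(S_i).
\end{equation}
Preimages of null sets under $f_i$ are null, so $u_n\circ f_i\to u\circ f_i$ in the weak-$*$ topology.

\underline{Step 1:} We show that $u$ is constant. By (\ref{almost}), the function $u\circ f_i$ is invariant under $t_i$. The Betti map is a local diffeomorphism almost everywhere, so on almost every fiber $t_i$ is a translation with dense orbits. Hence $u\circ f_i$ agrees almost everywhere with a function on the base.

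Near a point of $U$, the function $u$ thus depends only on $\pi_1\circ f_1^{-1}$, and also only on $\pi_2\circ f_2^{-1}$. These are local coordinates, so $u$ is locally constant on $U$, up to a null set. Since $U$ is connected, $u$ is constant.

\underline{Step 2:} Put $v_n=u_n-u$. Passing to a subsequence, let $\nu$ and $\nu_i$ be the defect measures of $v_n$ and $v_n\circ f_i$. By (\ref{almost}) and (c), the measure $\nu_i$ is invariant under the map $\tilde t_i$ induced by $t_i$.

Let $B_0$ be a small closed disc in the base on which $d\beta$ is invertible. Over it we have coordinates $(b,x)\in B_0\times\R^2/\Z^2$, in which $t_i(b,x)=(b,x+\beta(b))$. If $(\eta,\xi)$ are the dual coordinates on covectors, then $\tilde t_i^{\,k}$ acts on them by
$$(\eta,\xi)\longmapsto(\eta-k\,{}^t(d\beta)\xi,\ \xi).$$
The function $h=|\xi|/|(\eta,\xi)|$ on the cosphere bundle therefore satisfies $h\circ\tilde t_i^{\,k}\to0$ pointwise. The part of the cosphere bundle over $B_0$ is compact and invariant. Integrating over it gives
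$$\int h\,d\nu_i=\int h\circ\tilde t_i^{\,k}\,d\nu_i\longrightarrow0.$$
Thus, over $B_0$, the measure $\nu_i$ is supported on the covectors that annihilate the fiber direction.

\underline{Step 3:} Let $U'\subset U$ be the set of points at all of whose preimages, in both families, $d\beta$ is invertible. It is open and conull. By (b) and step 2, a covector in the support of $\nu$ over $U'$ annihilates two distinct complex lines in the tangent space of $X$. These lines span the real tangent space, so there is no such nonzero covector. Hence $\nu$ vanishes over $U'$, and $v_n\to0$ in $L^2_{\rm loc}(U')$ by (a). Since $|v_n|\leq1$ and $U'$ is conull, $v_n\to0$ in $L^2(\mu)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{K3}]
Suppose first that $\varphi_*\mu$ has an atom $m$, and let $u$ be the indicator function of $\varphi^{-1}([m]_F)$. Proposition \ref{strong}, applied to the constant sequence $u$, shows that $u=1$ almost everywhere. This is the assertion of the theorem.

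Suppose now that $\varphi_*\mu$ has no atom. Write $F$ as an increasing union of Borel equivalence relations $F_n$ with finite classes. Each $M/F_n$ is a standard Borel space, on which the image of $\mu$ has no atom. So there is an $F_n$-invariant Borel set $M_n\subset M$ with $\mu(\varphi^{-1}(M_n))=\frac12$. Let $u_n$ be the indicator function of $\varphi^{-1}(M_n)$. If $[x]=[y]$, then $u_n(x)=u_n(y)$ for all large $n$. But $\|u_n-\frac12\|_2=\frac12$, which contradicts proposition \ref{strong}.
\end{proof}

\begin{cor} A Borel invariant $CH_0(X)\to M/F$ with $F$ hyperfinite is constant almost everywhere on each $X^m\times X^n$. In particular, it does not separate the classes of points of $X$.
\end{cor}
\begin{proof} We apply theorem \ref{K3} in one variable at a time. By Fubini's theorem, almost every pair of tuples has the same invariant, which gives the first assertion. By (Z1) and (Z2), each rational equivalence class of points is a countable union of proper subvarieties of $X$. It is therefore null, which gives the second.
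\end{proof}

\begin{rem}\label{open} Theorem \ref{additive} holds for every variety, but theorems \ref{main} and \ref{K3} use special geometry. We do not know whether rational equivalence on a very general surface $X\subset\mathbb P^3$ of degree at least five has a complete Borel invariant with hyperfinite target. By proposition \ref{bounds} it has none with values in a standard Borel space, and by corollary \ref{cases} the square $X\times X$ has none with treeable target.
\end{rem}

\end{document}
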